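\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bn}{\mathbf n}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\,d}
\newcommand{\norm}[1]{\left\|#1\right\|}
\title[A Short Proof of Genus Increase]{A Short Proof of Genus Increase in Closed Mean Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

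\begin{document}
\begin{abstract}
We give a short proof of Jingwen Chen's theorem that a compact hypersurface approaching a cone at a power rate can be flowed out of its singularity along any expander asymptotic to that cone. We use an approximate flow that equals the expanding solution on a ball much larger than the parabolic scale. The linear estimates can then afford to lose a power of $t$, and they follow from the maximum principle and the spectral theorem, with no information about the spectrum beyond an upper bound. The proof works in any Riemannian manifold. Together with known incoming flows and expanders, it recovers Chen's closed counterexamples to Ilmanen's genus-reduction conjecture.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Ilmanen's genus-reduction conjecture \cite{IlmanenLectures} predicts that a surface moving by mean curvature in $\R^3$ loses genus at every singularity other than a neckpinch or a shrinking sphere. Hoffman--Mart\'in--White \cite{HMW} disproved it with noncompact self-similar flows. Jingwen Chen \cite{Chen} then found closed counterexamples, by proving that any expander, stable or not, can be used to resolve a conical singularity of a compact hypersurface.

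We give a simpler proof of this theorem and deduce the other results of \cite{Chen} from it. No result of \cite{Chen} is used.

Throughout, $n\ge2$ and $\cC\subset\R^{n+1}$ is the cone over a smooth closed embedded hypersurface of $S^n$, with unit normal $\bn_\cC$. A family of hypersurfaces is a mean curvature flow if its normal velocity is the mean curvature vector $\vec H$. Smooth properly embedded hypersurfaces $\Sigma$ and $E$ without boundary are called a shrinker and an expander if
\begin{equation*}
 \vec H_\Sigma=-\frac{x^\perp}2,\qquad \vec H_E=\frac{x^\perp}2.
\end{equation*}
They generate the flows $\Sigma_t=\sqrt{-t}\,\Sigma$ for $t<0$ and $E_t=\sqrt t\,E$ for $t>0$. We call either one asymptotically conical (AC) with cone $\cC$ if its flow converges to $\cC$ as $t\to0$, locally smoothly and with multiplicity one away from the origin. We then put $\Sigma_0=E_0=\cC$.

Closed flows that form a singularity modeled on a given AC shrinker were constructed by Lee--Zhao \cite{LZ} and Chen--Lee--Sun--Zhao \cite{CLSZ}. In the forward direction, Chodosh--Daniels-Holgate--Schulze \cite{CDHS} showed for $n\le6$ that the outermost flows from a conical singularity are modeled on the outermost expanders. Expanders have also been glued into conical singularities for Lagrangian mean curvature flow \cite{BM,Ghosh} and Ricci flow \cite{GS}. The genus cannot increase along a level set flow of surfaces \cite{WhiteTopology} or along an outermost flow \cite{IlmanenLectures}, so counterexamples require expanders that are not outermost.

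Let $M_0\subset\R^{n+1}$ be a compact set that is a smooth embedded hypersurface away from the origin. Suppose that in a punctured neighborhood of the origin it coincides with a graph
\begin{equation}\label{eq:trace}
 \{q+h(q)\bn_\cC(q):q\in\cC,\ 0<|q|<r_*\},\qquad
 |\nabla^jh|\le C_j|q|^{1+\alpha_0-j}\quad(j\ge0),
\end{equation}
where $\alpha_0,r_*>0$.

\begin{theorem}\label{thm:forward}
For every AC expander $E$ with cone $\cC$, there is a smooth closed embedded mean curvature flow $M_t$, $0<t\le T_E$, with the following properties.
\begin{enumerate}
\item $M_t\to M_0$ as $t\downarrow0$, in Hausdorff distance and as integral varifolds.
\item Away from the origin, the flow is smooth up to $t=0$ with initial value $M_0$.
\item As $\lambda\downarrow0$,
\begin{equation}\label{eq:forwardmodel}
 \lambda^{-1}M_{\lambda^2t}\longrightarrow E_t
\end{equation}
smoothly on compact subsets of $(\R^{n+1}\times[0,\infty))\setminus\{(0,0)\}$.
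\item $\cH^n(M_t\cap B_R)\le C(R^n+t^{n/2})$ for small $R$ and $t$, with $C=C(E,M_0)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Chen}, where $E$ is connected and \eqref{eq:forwardmodel} is stated for $t>0$. Including $t=0$ shortens the proof of the next result.

\begin{theorem}\label{thm:twosided}
Let $\Sigma$ be a connected nonflat AC shrinker with cone $\cC$, and let $M_t$, $-1\le t<0$, be the closed flow of \cite{CLSZ} recalled in Section~\ref{sec:incoming}. For every connected AC expander $E$ with cone $\cC$, this flow continues as an integral Brakke flow on $[-1,T_E]$ whose only singular point is $(0,0)$. For $t>0$ the slices are closed and connected, and \eqref{eq:forwardmodel} holds. When $n=2$, the flow is almost regular in the sense of Bamler--Kleiner \cite{BK}, and for $t_-<0<t_+$,
\begin{equation}\label{eq:genusjump}
 \genus(M_{t_+})-\genus(M_{t_-})=\genus(E)-\genus(\Sigma).
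\end{equation}
\end{theorem}

Here the genus of an AC surface is that of its intersection with a large ball.

\begin{corollary}\label{cor:closed}
Some smooth connected closed surface in $\R^3$ flows into a single isolated conical singularity, past which it has almost regular integral Brakke continuations with arbitrarily large genus increase.
\end{corollary}
\begin{proof}
By \cite[Theorems 1.1, 1.2 and 5.1]{HMW}, there is a connected nonflat AC shrinker in $\R^3$ whose cone is also the cone of connected AC expanders of unbounded genus. Use these in Theorem~\ref{thm:twosided}.
\end{proof}

\begin{theorem}\label{thm:riemannian}
Let $(N^{n+1},g)$ be a smooth Riemannian manifold, and identify a ball about $\mathfrak p\in N$ with a ball about $0\in\R^{n+1}$ by normal coordinates. Theorem~\ref{thm:forward} holds for every compact $M_0\subset N$ that is a smooth embedded hypersurface away from $\mathfrak p$ and satisfies \eqref{eq:trace} in these coordinates. The flow and the areas are taken with respect to $g$, the constants may depend on $g$, and \eqref{eq:forwardmodel} is read in the coordinates. Theorem~\ref{thm:twosided} holds for the Riemannian flow of \cite{CLSZ}, on an interval $[-T_-,T_E]$, with the incoming flow and $T_-$ independent of $E$.
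\end{theorem}

\begin{corollary}\label{cor:riemannian}
Corollary~\ref{cor:closed} holds in every smooth Riemannian three-manifold.
\end{corollary}

\subsection{Proof ideas}

As in \cite{Chen}, we look for $M_t$ as a normal graph over an approximate flow. The main work in \cite{Chen} is to invert the linearized operator with no loss in norms weighted in both space and time. It involves an existence and uniqueness theory on the noncompact expander, the discrete spectrum of its stability operator \cite{BWdegree} and an exponent avoiding that spectrum, a second inverse on an auxiliary closed hypersurface, and a comparison of the three operators. We avoid these steps by two observations.

First, a crude approximate flow is enough. The heights of $E_t$ and $M_0$ over $\cC$ are of order $t/r$ and $r^{1+\alpha_0}$, and these balance at the radius $s=t^{1/(2+\alpha_0)}\gg\sqrt t$. We switch from $E_t$ to $M_0$ at about that radius. Inside, the flow equation holds exactly and the linearized operator is exactly that of the expander. Outside, curvature and speed are separately $O(1/s)$. At the parabolic scale the error is therefore $O(\sqrt t/s)$, which is a positive power $t^{4\delta}$.

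Second, we may lose part of this power. Given a source of size $t^{3\delta}$, we solve the linear equation directly on the closed approximate flow by the maximum principle, up to an error supported in $r\le C\sqrt t$. We remove this error on the expander by a function of size $t^{2\delta}$. Since $2\delta<3\delta$, the spectral theorem provides such a function whatever the spectrum is. All remaining terms, including the quadratic ones, are $O(t^{4\delta})$. One contraction finishes the construction, and the final time is the only small parameter.

The device of adding a compactly supported potential and removing it by a spectral decomposition is taken from \cite{Chen}. Integrating the stable and unstable parts from opposite ends is the Lyapunov--Perron method, used for related flows in \cite{CM,ChenAncient}. Cutting at an intermediate radius is common in gluing constructions, and is used to prepare initial data in \cite{BM,GS}. Our contribution is to combine a moving intermediate radius with a linear estimate that loses decay. For Theorem~\ref{thm:twosided} we follow the outline of \cite{Chen}, but read off all the estimates from one convergence statement.

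Section~\ref{sec:prelim} fixes the notation and the standard parabolic estimates. Section~\ref{sec:forward} proves Theorem~\ref{thm:forward}, Sections~\ref{sec:incoming} and~\ref{sec:weak} prove Theorem~\ref{thm:twosided}, and Section~\ref{sec:riemannian} proves Theorem~\ref{thm:riemannian}.

\section{Preliminaries}\label{sec:prelim}

We put $r=|x|$ and $\rho=\sqrt{|t|+r^2}$. The final time satisfies $T\le1$, and constants $c,C>0$ never depend on $T$.

\subsection{Asymptotically conical expanders}

Outside a compact set, $E$ is the normal graph over $\cC\setminus B_{R_E}$ of a function $e$ with $|\nabla^je|=o(r^{1-j})$. On the cone, $r$ means $|q|$. At $x=q+e\bn_\cC$, the vector $q+r(\partial_re)\bn_\cC$ is tangent to $E$. Hence $\langle x,\bn_E\rangle=(e-r\partial_re)\langle\bn_\cC,\bn_E\rangle$, and the expander equation reads
\begin{equation*}
 \partial_r\Bigl(\frac er\Bigr)=-\frac{2\langle\vec H_E,\bn_E\rangle}{r^2\langle\bn_\cC,\bn_E\rangle}.
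\end{equation*}
The $j$th derivatives of the right side are $O(r^{-3-j})$. Integration from infinity gives the familiar decay $|\nabla^je|\le C_jr^{-1-j}$. The height $e_t(q)=\sqrt t\,e(q/\sqrt t)$ of $E_t$ satisfies $2t\partial_te_t=e_t-r\partial_re_t$, so
\begin{equation}\label{eq:eheight}
 |\nabla^j(t\partial_t)^me_t|\le C_{jm}\,t\,r^{-1-j}\qquad(r\ge R_E\sqrt t,\quad j,m\ge0).
\end{equation}

Let $W=L^2(E,e^{|x|^2/4}\dd\cH^n)$ and
\begin{equation*}
 L_E=\Delta_E+\tfrac12x\cdot\nabla_E+|A_E|^2-\tfrac12 .
\end{equation*}
Integration by parts shows that $L_E$ is symmetric on $C_c^\infty(E)\subset W$ and bounded above by $\sup|A_E|^2<\infty$. Its Friedrichs extension \cite[Theorem X.23]{RS}, also written $L_E$, is self-adjoint and bounded above. We need nothing else about it.

\subsection{Weighted parabolic norms}\label{sec:norms}

Let $(S_t)_{0<t<T}$ be a smooth family of hypersurfaces. Given $x_0\in S_{t_0}$, use the variables $(x-x_0)/\sqrt{t_0}$ and $(t-t_0)/t_0$. Put $Q_\theta=B^n_\theta\times(-\theta^2,0]$, with $B_\theta^n\subset T_{x_0}S_{t_0}$. We call the family \emph{uniform} if, for some $\theta\le1/8$, its sheet through $(x_0,t_0)$ is in these variables a graph over $Q_{2\theta}$, with derivatives of each order bounded independently of $(x_0,t_0)$. These graphs serve as charts, and $Q_\theta(x_0,t_0)$ denotes the part over $Q_\theta$. The family $E_t$ is uniform, since $A_E$ and its derivatives are bounded.

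Fix $\alpha\in(0,1)$. For $b\ge0$, define Banach spaces $\cX^b$ and $\cY^b$ by
\begin{equation*}
 \norm u_{\cX^b}=\sup_{(x_0,t_0)}t_0^{-b}\norm u_{C^{2,\alpha}(Q_\theta(x_0,t_0))},\qquad
 \norm f_{\cY^b}=\sup_{(x_0,t_0)}t_0^{-b}\norm f_{C^{0,\alpha}(Q_\theta(x_0,t_0))},
\end{equation*}
using the usual parabolic H\"older norms in the charts. The transition maps are uniformly smooth, so $Q_{2\theta}$ would give equivalent norms. On each chart, $t$ and $\rho$ are comparable to their values at $(x_0,t_0)$. Note that
\begin{equation}\label{eq:gain}
 \norm f_{\cY^b}\le T^{b'-b}\norm f_{\cY^{b'}}\qquad(b\le b'),
\end{equation}
and likewise for $\cX^b$.

We use the interior Schauder estimate in the following form \cite{LSU,Lieberman}. Let $P$ be a linear uniformly parabolic operator with smooth coefficients. If $u\in L^2$ and $Pu\in C^{0,\alpha}$ in the sense of distributions on $Q_{2\theta}$, then
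\begin{equation}\label{eq:schauder}
 \norm u_{C^{2,\alpha}(Q_\theta)}\le C\bigl(\norm{Pu}_{C^{0,\alpha}(Q_{2\theta})}+\norm u_{L^2(Q_{2\theta})}\bigr).
\end{equation}
The constant depends only on $n,\alpha,\theta$, the ellipticity, and bounds for the coefficients and their derivatives.

\subsection{Graphical flows}\label{sec:graphs}

Let $S_t$ be uniform, with unit normal $\bn$. For small $u$, let $V_u$ and $H_u$ be the scalar normal velocity and mean curvature of the graphs
\begin{equation}\label{eq:graph}
 \{x+\sqrt t\,u(x,t)\bn(x,t):x\in S_t\}.
\end{equation}
These graphs move by mean curvature exactly when $\cM(u):=\sqrt t\,(V_u-H_u)$ vanishes. Under a normal variation $v\bn$, the velocity varies by $\partial_tv$, taken along normal trajectories, and the mean curvature varies by $(\Delta+|A|^2)v$. Thus
\begin{equation}\label{eq:expansion}
 \cM(u)=F+\cL u+\cQ(u),\qquad F=\cM(0),\qquad \cL=t(\partial_t-\Delta-|A|^2)+\tfrac12,
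\end{equation}
where $\cQ$ vanishes to second order at zero.

The quantity $\cM(u)$ is invariant under parabolic dilation. In each chart it is therefore a smooth function of the point and of $(u,Du,D^2u,\partial_tu)$, with uniformly bounded derivatives when these arguments are small. In particular \eqref{eq:schauder} applies to $\cL$ with a uniform constant. Since $C^{0,\alpha}$ is an algebra, Taylor's formula gives
\begin{equation}\label{eq:quadratic}
 \norm{\cQ(u)-\cQ(u')}_{\cY^{2b}}\le C\bigl(\norm u_{\cX^b}+\norm{u'}_{\cX^b}\bigr)\norm{u-u'}_{\cX^b}
\end{equation}
whenever $\norm u_{\cX^0},\norm{u'}_{\cX^0}\le c$.

Write $\cL_E$ for the operator $\cL$ of the family $E_t$. Put $y=x/\sqrt t\in E$ and $\tau=\log t$. Along normal trajectories, $dy/d\tau=\vec H_E-y/2=-y^T/2$. In the variables $(y,\tau)$ we therefore have
\begin{equation}\label{eq:selfsimilar}
 \cL_E=\partial_\tau-L_E.
\end{equation}

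Finally, in any smooth ambient metric, a mean curvature flow that is a graph over a coordinate plane solves
\begin{equation}\label{eq:planeMCF}
 \partial_t\phi=a^{ij}(y,\phi,D\phi)\phi_{ij}+a^0(y,\phi,D\phi)
\end{equation}
with smooth coefficients and $(a^{ij})>0$. Bounds for $\phi$ and $D\phi$ imply interior bounds for all derivatives, by the H\"older gradient estimate \cite[Chapter VI, \S1]{LSU} and Schauder theory. If $\phi$ and $D\phi$ satisfy H\"older bounds up to the initial time and the initial value is smooth, linear Schauder theory \cite[Chapter IV]{LSU} gives such bounds up to the initial time, away from the lateral boundary.

\section{Flow from a conical hypersurface}\label{sec:forward}

\subsection{Construction of \texorpdfstring{$S_t$}{S\_t}}

We may assume $\alpha_0\le1$. Set
\begin{equation}\label{eq:scale}
 s=s(t)=t^{1/(2+\alpha_0)},\qquad \delta=\frac{\alpha_0}{8(2+\alpha_0)},\qquad\text{so that}\qquad \frac{\sqrt t}{s}=t^{4\delta}.
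\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On the part of $\cC$ where $R_E\sqrt t<r<r_*$, define
\begin{equation*}
 k=h+\chi\Bigl(\frac r{4s}\Bigr)(e_t-h).
\end{equation*}
Let $S_t$ be the normal graph of $k$, continued by $E_t$ on the inside and by $M_0$ on the outside. For small $t$,
\begin{equation}\label{eq:exact}
 S_t=E_t\quad\text{in }B_{4s},\qquad S_t=M_0\quad\text{outside }B_{9s}.
\end{equation}
On the support of the cutoff we have $r^{1+\alpha_0}\le Ct/r$. So \eqref{eq:trace} and \eqref{eq:eheight} give
\begin{equation}\label{eq:kheight}
 |\nabla^j(t\partial_t)^m(k-h)|\le C_{jm}\,t\,r^{-1-j}\qquad(j,m\ge0).
\end{equation}
We fix $R_E$ large and $r_*$ small, so that $|k|/r+|\nabla k|$ is small.

\begin{lemma}\label{lem:approx}
For small $T$, the family $(S_t)_{0<t<T}$ is uniform. Each $S_t$ is closed and embedded, with an embedded tubular neighborhood of width $c\sqrt t$. Moreover,
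\begin{equation*}
 |A|\le C/\rho,\qquad \cH^n(S_t\cap B_R)\le C(R^n+t^{n/2}),\qquad \norm F_{\cY^{4\delta}}\le C.
\end{equation*}
\end{lemma}
\begin{proof}
For $r\le2R_E\sqrt t$, $S_t$ is a dilate of a fixed compact piece of $E$. For $r\ge r_*/2$, it is a fixed compact piece of $M_0$. In between, it is a small graph over $\cC$ controlled by \eqref{eq:trace} and \eqref{eq:kheight}. In all three regions $S_t$ is a single graph in the ball of radius $c\rho$ about each of its points, and its second fundamental form and normal velocity satisfy
\begin{equation}\label{eq:geometry}
 |\nabla^j(t\partial_t)^mA|+|\nabla^j(t\partial_t)^mV|\le C_{jm}\rho^{-1-j}.
\end{equation}
This description gives every assertion except the last.

For small $T$, a chart centered in $B_{3s}$ lies in $\{r<4s\}$, where $F=0$ by \eqref{eq:exact}. On any other chart $\rho\ge cs$. There \eqref{eq:geometry} bounds $F=\sqrt t\,(V-H)$ and its derivatives in the chart by $C\sqrt t/s=Ct^{4\delta}$.
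\end{proof}

\subsection{The linear equation on the expander}

\begin{proposition}\label{prop:inner}
Fix $\Lambda>0$. If $f\in\cY^{3\delta}$ is a function on $(E_t)_{0<t<T}$ that vanishes for $r\ge2\Lambda\sqrt t$, then $\cL_Ez=f$ has a solution $z$, linear in $f$, such that on every chart
\begin{equation}\label{eq:inner}
 \norm z_{C^{2,\alpha}(Q_\theta(x,t))}\le C\,t^{2\delta}\,\frac{\sqrt t}{\rho(x,t)}\,\norm f_{\cY^{3\delta}}.
\end{equation}
\end{proposition}
\begin{proof}
Normalize $\norm f_{\cY^{3\delta}}=1$ and use the variables of \eqref{eq:selfsimilar}. Then $f$ is supported in a fixed compact subset of $E$, so $\tau\mapsto f(\tau)\in W$ is continuous and $\norm{f(\tau)}_W\le Ce^{3\delta\tau}$.

Let $\Pi$ be the spectral projection of $L_E$ for the interval $(2\delta,\infty)$. On its range $L_E$ is bounded. Define
\begin{equation*}
 \Gamma(\sigma)=\begin{cases}e^{\sigma L_E}(\Id-\Pi),&\sigma\ge0,\\ -e^{\sigma L_E}\Pi,&\sigma<0,\end{cases}
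 \qquad
 z(\tau)=\int_{-\infty}^{\log T}\Gamma(\tau-\sigma)f(\sigma)\dd\sigma .
\end{equation*}
By the spectral theorem, $\norm{\Gamma(\sigma)}\le e^{2\delta\sigma}$ for every $\sigma\in\R$. Hence
\begin{equation}\label{eq:zL2}
 \norm{z(\tau)}_W\le Ce^{2\delta\tau}\int_{-\infty}^0e^{\delta\sigma}\dd\sigma\le Ce^{2\delta\tau}.
\end{equation}
For $\varphi\in C_c^\infty(E)$, the curve $\Gamma(\sigma)\varphi$ has derivative $\Gamma(\sigma)L_E\varphi$ for $\sigma\ne0$ and jumps by $\varphi$ at zero. As $\Gamma(\sigma)$ is self-adjoint, it follows that
\begin{equation*}
 \frac d{d\tau}\langle z,\varphi\rangle_W=\langle z,L_E\varphi\rangle_W+\langle f,\varphi\rangle_W .
\end{equation*}
Thus $\cL_Ez=f$ in the sense of distributions.

In each chart, the coordinate measure is comparable to $d\cH^n(y)\dd\tau$. The weight of $W$ satisfies $e^{|y|^2/4}\ge(1+|y|^2)/4=\rho^2/(4t)$. So \eqref{eq:zL2} gives
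\begin{equation*}
 \norm z_{L^2(Q_{2\theta}(x,t))}\le Ct^{2\delta}\sqrt t/\rho(x,t).
\end{equation*}
The $C^{0,\alpha}$ norm of $f$ on this chart obeys the same bound, because it vanishes unless $\rho\le C\sqrt t$. Now apply \eqref{eq:schauder}.
\end{proof}

\subsection{The linear equation on \texorpdfstring{$S_t$}{S\_t}}

\begin{proposition}\label{prop:global}
For small $T$, there is a linear map $G:\cY^{3\delta}\to\cX^{2\delta}$ on $(S_t)_{0<t<T}$ with
\begin{equation*}
 \norm{Gf}_{\cX^{2\delta}}+\norm{\cL Gf-f}_{\cY^{6\delta}}\le C\norm f_{\cY^{3\delta}}.
\end{equation*}
\end{proposition}
\begin{proof}
Normalize $\norm f_{\cY^{3\delta}}=1$. By Lemma~\ref{lem:approx}, we can fix $\Lambda\ge2$ with $|A|^2\le\Lambda/\rho^2$. Put $\kappa=\Lambda\chi(r/(\Lambda\sqrt t))$. Then $t|A|^2\le\kappa$ for $r\le\Lambda\sqrt t$, and $t|A|^2\le1/2$ elsewhere. So the zeroth-order coefficient of $\cL+\kappa$ is nonnegative, and
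\begin{equation*}
 (\cL+\kappa)\,t^{3\delta}\ge3\delta\,t^{3\delta}.
\end{equation*}

Take $t_j\downarrow0$. On the closed hypersurfaces $S_t$, $t_j\le t<T$, solve $(\cL+\kappa)w_j=f$ with $w_j(\cdot,t_j)=0$. The maximum principle gives $|w_j|\le t^{3\delta}/(3\delta)$. Applied to differences, it gives $|w_i-w_j|\le t_j^{3\delta}/(3\delta)$ for $i>j$ and $t\ge t_j$. Thus $w_j$ converges to a function $w$ that is linear in $f$, and by \eqref{eq:schauder},
\begin{equation*}
 \cL w=f-\kappa w,\qquad \norm w_{\cX^{3\delta}}\le C.
\end{equation*}

Take $T$ so small that $2\Lambda\sqrt t\le s$. By \eqref{eq:exact}, $\kappa w$ is then a function on $E_t$. Let $z$ be the solution of $\cL_Ez=\kappa w$ from Proposition~\ref{prop:inner}, and set
\begin{equation*}
 Gf=w+\zeta z,\qquad \zeta=\chi(r/s).
\end{equation*}
The derivatives of $\zeta$ are uniformly bounded in the charts, so $\norm{Gf}_{\cX^{2\delta}}\le C$. Since $\zeta\kappa=\kappa$, and $\cL=\cL_E$ near the support of $\zeta$,
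\begin{equation}\label{eq:commutator}
 \cL Gf-f=[\cL,\zeta]z.
\end{equation}
The commutator is a first-order operator whose coefficients are uniformly smooth in the charts and supported in $\{s\le r\le2s\}$. On charts meeting this set, \eqref{eq:inner} bounds $z$ by $Ct^{2\delta}\sqrt t/s=Ct^{6\delta}$.
\end{proof}

\subsection{The nonlinear equation}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
For $f$ in the closed unit ball of $\cY^{3\delta}$ we have $\norm{Gf}_{\cX^0}\le CT^{2\delta}$. So for small $T$ we may define
\begin{equation*}
 \Psi(f)=f-\cM(Gf)=-F-(\cL Gf-f)-\cQ(Gf).
\end{equation*}
Lemma~\ref{lem:approx}, Proposition~\ref{prop:global}, and \eqref{eq:quadratic} with $b=2\delta$ give
\begin{equation*}
 \norm{\Psi(0)}_{\cY^{4\delta}}\le C,\qquad
 \norm{\Psi(f)-\Psi(f')}_{\cY^{4\delta}}\le C\norm{f-f'}_{\cY^{3\delta}}.
\end{equation*}
By \eqref{eq:gain}, $\Psi$ is a contraction of this ball into itself once $CT^\delta\le1/2$. If $f$ is its fixed point, then $u=Gf$ satisfies
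\begin{equation}\label{eq:solution}
 \cM(u)=0,\qquad \norm u_{\cX^{2\delta}}\le C.
\end{equation}
Let $M_t$ be the graph \eqref{eq:graph}, for $0<t\le T_E:=T/2$. Its height is $O(t^{1/2+2\delta})$, so for small $T$ it lies in the tubular neighborhood of Lemma~\ref{lem:approx} and is embedded. It is a $C^{2,\alpha}$ mean curvature flow, hence smooth.

It remains to check (1)--(4). The graph map $S_t\to M_t$ moves points by $o(\sqrt t)$ and has bounded Jacobian. Thus (4) follows from Lemma~\ref{lem:approx}, and the Hausdorff convergence follows from \eqref{eq:exact}. Put $M_t^\lambda=\lambda^{-1}M_{\lambda^2t}$. Since $s(\lambda^2t)/\lambda\to\infty$, on any compact subset of $\{t>0\}$ the flow $M_t^\lambda$ is eventually a graph over $E_t$ itself. Its height is $O(\lambda^{4\delta})$ in $C^{2,\alpha}$, and interior estimates give (3) for $t>0$.

We next consider times near zero. By \eqref{eq:kheight} and \eqref{eq:solution}, if $x\notin\cC$ then $M_t^\lambda$ avoids a fixed neighborhood of $x$ for small $\lambda$ and $t$. Near $x\in\cC\setminus\{0\}$, the same estimates show that $M_t^\lambda$, $0\le t<c$, is the graph of a function $\phi$ over a fixed ball in $T_x\cC$. The initial value $\phi_0$ is bounded in every $C^j$ by \eqref{eq:trace}, and
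\begin{equation}\label{eq:initial}
 |\phi-\phi_0|+|D\phi-D\phi_0|\le Ct^{2\delta},\qquad |D^2\phi|+|\partial_t\phi|\le Ct^{2\delta-1/2}.
\end{equation}
Here the bound for $\partial_t\phi$ comes from \eqref{eq:planeMCF}, and all constants are independent of small $\lambda$.

Take two points over a smaller ball, at small parabolic distance $d$, and let $t$ be the earlier of their times. If $t\le d^2$, the first bound in \eqref{eq:initial} shows that the values of $(\phi,D\phi)$ at these points differ by at most $Cd^{4\delta}$. If $t>d^2$, the second bound and interpolation on a ball of radius $d$ show that they differ by at most $Cd\,t^{2\delta-1/2}\le Cd^{4\delta}$. So $\phi$ and $D\phi$ are uniformly H\"older up to $t=0$. By Subsection~\ref{sec:graphs}, all derivatives of $\phi$ are then uniformly bounded up to $t=0$, and the Arzel\`a--Ascoli theorem completes the proof of (3).

Near any point of $M_0\setminus\{0\}$ we have $S_t=M_0$ for small $t$. So \eqref{eq:initial} holds there for $M_t$ itself, and the same argument proves (2). Finally, (2) and (4) imply the varifold convergence in (1).
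\end{proof}

\section{The incoming flow and its limit}\label{sec:incoming}

Let $\Sigma$ be as in Theorem~\ref{thm:twosided}. The construction of \cite[Theorem 1.2 and Proposition 5.17]{CLSZ} gives a smooth closed embedded flow $M_t$, $-1\le t<0$, with tangent flow $\Sigma_t$ at $(0,0)$. We quote two of its properties.
\begin{itemize}
\item[(a)] The origin is the only singular point at time zero: $|A|$ is bounded outside each ball about the origin.
\item[(b)] There are $a,r_1>0$ such that, for $t$ near zero, $M_t\cap B_{r_1}$ is contained in the normal graph over $\Sigma_t\cap B_{2r_1}$ of a function $v$ with
\begin{equation}\label{eq:incoming}
 |v|/\rho+|\nabla v|\le C\rho^a.
\end{equation}
\end{itemize}
See \cite[Section 1, equation (2.14), Theorem 4.13 and the proof of Proposition 5.7]{CLSZ}; these estimates are also collected in \cite[Section 4]{Chen}. In the notation used there, \eqref{eq:incoming} is the unrescaled form of $|\nabla^\ell h|\le B\widetilde r^{\,1+2\lambda_*-\ell}e^{-\lambda_*\tau}$, $\ell=0,1$, with $a=2\lambda_*$.

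Decrease $r_1$ and take $|t|\ll r_1^2$. By \eqref{eq:incoming}, the part of the graph in $B_{r_1}$ is embedded and diffeomorphic to $\Sigma_t\cap B_{r_1}$, hence connected. It contains $M_t\cap B_{r_1}$ as a nonempty open and closed subset, so the two are equal. We keep only the component of $M_t$ containing this set.

\begin{lemma}\label{lem:incoming}
Away from the origin, $M_t$ extends smoothly to $t=0$, and its limit $M_0$ satisfies the hypotheses of Theorem~\ref{thm:forward} with $\alpha_0=a/2$. Moreover, $\lambda^{-1}M_{\lambda^2t}\to\Sigma_t$ smoothly on compact subsets of $(\R^{n+1}\times(-\infty,0])\setminus\{(0,0)\}$.
\end{lemma}
\begin{proof}
Consider a point $(x,t)\ne(0,0)$ with $t\le0$ and $x\in\Sigma_t$. Near it, at negative times, \eqref{eq:incoming} shows that the rescaled flow and the shrinking flow are graphs over one plane, with bounded gradients and with difference $O(\lambda^a)$. Interior estimates for \eqref{eq:planeMCF} bound all derivatives of both, up to time zero and uniformly in $\lambda$. By interpolation between $C^0$ and $C^{2j}$, the difference is $O(\lambda^{a/2})$ in each $C^j$. This proves the last assertion. At $t=0$ on the annulus $1\le r\le2$, it gives \eqref{eq:trace} with $\alpha_0=a/2$.

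By (a), the speed is bounded outside each ball about the origin, so the normal parametrizations of $M_t$ converge uniformly as $t\uparrow0$. Interior estimates make the convergence smooth, and the limit an immersion, away from the origin. Two sheets of the limit cannot cross, since they were disjoint at earlier times. They cannot touch either, by the strong maximum principle. So $M_0$ is compact and $M_0\setminus\{0\}$ is embedded.
\end{proof}

\section{Continuation through the singularity}\label{sec:weak}

We now prove Theorem~\ref{thm:twosided}. Continue the incoming flow by the flow that Theorem~\ref{thm:forward} produces from $M_0$ and $E$. Equation \eqref{eq:planeMCF} determines all time derivatives from spatial ones, so the two flows join smoothly away from $(0,0)$. Let $Z_t=\Sigma_t$ for $t\le0$ and $Z_t=E_t$ for $t\ge0$. By Lemma~\ref{lem:incoming} and \eqref{eq:forwardmodel},
\begin{equation}\label{eq:blowup}
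 \lambda^{-1}M_{\lambda^2t}\longrightarrow Z_t\quad\text{in }C^\infty_{\rm loc}\bigl((\R^{n+1}\times\R)\setminus\{(0,0)\}\bigr),
\end{equation}
with multiplicity one.

\subsection{Weak continuation}

Let $\mu_t=\cH^n\lfloor M_t$. Apply \eqref{eq:blowup} near the compact shell $\{1\le\rho\le2\}$. For small $\lambda$, it shows that in $\{\lambda\le\rho\le2\lambda\}$ each slice has area at most $C\lambda^n$ and curvature at most $C/\lambda$. This shell spans a time interval of length $8\lambda^2$. Summing over dyadic $\lambda$, we get, for small $R$,
\begin{equation}\label{eq:integrable}
 |A|\le C/\rho,\qquad \mu_t(\{\rho\le R\})\le CR^n,\qquad \int_{-1}^{T_E}\!\!\int\rho^{-2}\dd\mu_t\dd t<\infty.
\end{equation}
The area bound and the smoothness away from $(0,0)$ make $\mu_t$ weakly continuous at $t=0$. For a test function $\varphi$ and $t\ne0$,
\begin{equation*}
 \frac d{dt}\int\varphi\dd\mu_t=\int\bigl(\partial_t\varphi+\langle\nabla\varphi,\vec H\rangle-\varphi|\vec H|^2\bigr)\dd\mu_t.
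\end{equation*}
The right side is integrable in time by \eqref{eq:integrable}, so the identity can be integrated across zero. Hence $\mu_t$ is an integral Brakke flow. Its only singular point has the nonflat tangent flow $\Sigma_t$, and so has Gaussian density greater than one by Huisken's monotonicity formula \cite{Huisken}. The flow is therefore unit regular. Its support is a weak set flow \cite{Ilmanen,HW}.

\subsection{Almost regularity and genus}

Let $n=2$. Besides the properties just proved, \cite[Definition 2.6]{BK} asks that almost every slice be smooth, with bounded genus, and that $r_{\rm loc}^{-2}$ be locally integrable on the track. Here $r_{\rm loc}$ is the local scale of \cite[Definition 2.4]{BK}. It is at least $cR$ at $(x,t)$ if, in the parabolic ball of radius $R$ about $(x,t)$, every slice is a single graph with slope at most $1$ and $|A|\le1/R$. By \eqref{eq:blowup} near $(0,0)$, and by compactness elsewhere, this holds with $R=c\rho(x,t)$. So the integrability follows from \eqref{eq:integrable}. The slices with $t\ne0$ are smooth and have at most two diffeomorphism types. Thus the flow is almost regular.

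Now let $n\ge2$ be arbitrary. Choose $R$ so large that $Z_t$ is transverse to the unit sphere for $|t|\le R^{-2}$. The truncations $\Sigma\cap\overline B_R$ and $E\cap\overline B_R$ are then connected, because $\Sigma$ and $E$ are obtained from them by attaching collars. By \eqref{eq:blowup}, there is $r_2>0$ such that $r$ has no critical point on $M_t\cap\{R\sqrt{|t|}\le r\le r_2,\ r>0\}$. For small $t\ne0$, the set $M_t\cap\overline B_{r_2}$ is therefore diffeomorphic to $M_t\cap\overline B_{R\sqrt{|t|}}$. By \eqref{eq:blowup} again, this is diffeomorphic to $\Sigma\cap\overline B_R$ if $t<0$, and to $E\cap\overline B_R$ if $t>0$. The exterior $M_t\setminus B_{r_2}$ varies smoothly across $t=0$.

So $M_{t_+}$ arises from $M_{t_-}$ by exchanging one connected piece for another with the same boundary. In particular it is connected. For $n=2$, the exchange alters the Euler characteristic by $-2(\genus(E)-\genus(\Sigma))$. Both closed surfaces are connected and orientable, so this is \eqref{eq:genusjump}. The proof of Theorem~\ref{thm:twosided} is complete.

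\section{Riemannian ambient manifolds}\label{sec:riemannian}

\begin{proof}[Proof of Theorem~\ref{thm:riemannian}]
Define $S_t$ by the same formula in normal coordinates at $\mathfrak p$. Extend $r$ by the constant $r_*$ outside $B_{r_*}$. All the hypersurfaces lie in a compact neighborhood of $M_0$, where $g$ has bounded geometry. So \eqref{eq:geometry} holds for $g$, as do the tubular neighborhood and area bounds. Define the charts of Subsection~\ref{sec:norms} using normal coordinates at $x_0$. Near $\mathfrak p$ they are uniformly equivalent to the Euclidean charts.

Replace \eqref{eq:graph} by the graph $\exp_x(\sqrt t\,u\,\bn)$. Then \eqref{eq:expansion} and \eqref{eq:quadratic} hold with $|A|^2+\operatorname{Ric}(\bn,\bn)$ in place of $|A|^2$. This potential is still at most $\Lambda/\rho^2$ for some $\Lambda$, since $\rho$ is bounded. If $S_t$ is one-sided, then $u,f,w$ are sections of its normal line bundle, and we apply the maximum principle to absolute values. That bundle is trivial in $B_{4s}$, because $E$ is two-sided.

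The construction used flatness in only two other places: we had $F=0$ and $\cL=\cL_E$ on charts centered in $B_{3s}$. In normal coordinates $g_{ij}=\delta_{ij}+O(r^2)$. For $|x_0|\le3s(t_0)$, the rescaled metric $g_{ij}(x_0+\sqrt{t_0}\,\cdot\,)$ therefore differs from the Euclidean one by $O(s^2)$ in every $C^j$ on the unit ball. Both $F$ and the coefficients of $\cL$ are smooth expressions in finitely many derivatives of this metric and of the function defining the chart. Hence $F$ and the coefficients of $\cL-\cL_E$ are $O(s^2)$ on these charts, with all derivatives. As $s^2\le t^{4\delta}$, Lemma~\ref{lem:approx} is unchanged. The right side of \eqref{eq:commutator} acquires the term $\zeta(\cL-\cL_E)z$, which is bounded in $\cY^{6\delta}$ by \eqref{eq:inner}. So Proposition~\ref{prop:global} is unchanged too. Subsection~\ref{sec:nonlinear} now applies as written, since \eqref{eq:planeMCF} covers general metrics and the rescaled metrics converge smoothly to the Euclidean one. This proves the first assertion.

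The incoming flow of \cite[Theorem 1.4 and Proposition 2.15]{CLSZ} is defined on an interval $[-T_-,0)$ and stays in a compact subset of a normal coordinate ball. It comes from the same construction as in Section~\ref{sec:incoming} and satisfies (a) and (b) in the coordinates. Lemma~\ref{lem:incoming} used only these properties and \eqref{eq:planeMCF}, so we again obtain \eqref{eq:blowup}. Section~\ref{sec:weak} then applies with $\mu_t$, $\vec H$ and $r_{\rm loc}$ defined by $g$. For small $T_E$ the whole flow stays in the coordinate ball, so its slices are orientable, as the genus computation requires.
\end{proof}

Corollary~\ref{cor:riemannian} follows by using the shrinker and expanders of \cite{HMW} in Theorem~\ref{thm:riemannian}.

\end{document}
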